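\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A sharp fixed point theorem in genus two, knot Floer homology and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber, Reinoso and Wang proved that the pseudo-Anosov monodromy of a hyperbolic genus-two fibered knot in $S^3$ has a fixed point when its fractional Dehn twist coefficient is nonzero. We show that it has at least two, and that this bound is optimal. It follows that knot Floer homology detects six more knots of genus two: the $(2,\pm1)$-cables of the trefoils and of the figure-eight knot. For the proof, we show that the relevant monodromies with a single fixed point lie in an explicit three-parameter family, and we compute the Casson invariants of their open books.
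\end{abstract}

\section{Introduction}

Knot Floer homology bounds the number of fixed points of the monodromy of a fibered knot \cite{BHS,Ni2,GS}, so lower bounds on fixed points lead to detection theorems. Farber--Reinoso--Wang \cite{FRW}, completing a program of Baldwin--Hu--Sivek \cite{BHS}, used this principle to show that knot Floer homology detects $T(2,5)$. In this paper we prove the optimal form of their fixed point theorem and extend their detection result.

Knot Floer homology has coefficients in $\ff_2$ throughout. For a genus-two fibered knot $K$, let $T(K)$ be the trace of the monodromy on first homology, so that $\Delta_K(t)=t^4-T(K)t^3+\cdots$.

\begin{mainthm}\label{detect}
Let $K\subset S^3$ be a genus-two fibered knot with $\dim\HFK(K,1)\le2$ and $T(K)\neq2$. Then $K$ is $T(2,\pm5)$, or the $(2,\pm1)$-cable of a trefoil or of the figure-eight knot. Each of these six cables is determined among all knots in $S^3$ by its bigraded knot Floer homology.
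\end{mainthm}

The condition on $T(K)$ cannot be dropped, since the pretzel knots $P(3,-3,2n)$ all have the knot Floer homology of the square knot \cite{HeW}. Earlier detection results cover the unknot \cite{OS}, the genus-one fibered knots \cite{Gh}, several non-fibered knots of genus one \cite{BS}, and $T(2,\pm5)$ \cite{FRW}.

Theorem \ref{detect} is a consequence of the next result, in which $c(K)$ is the fractional Dehn twist coefficient.

\begin{mainthm}\label{fixed}
Let $K\subset S^3$ be a hyperbolic fibered knot of genus two with $c(K)\ne0$. Then the pseudo-Anosov representative of its monodromy has at least two fixed points in the interior of the fiber. There is such a knot for which it has exactly two.
\end{mainthm}

The lower bound of one is the fixed point theorem of \cite{FRW}, which we use. Our task is to rule out a single fixed point. The hypothesis $c(K)\neq0$ is necessary: the hyperbolic knot $8_{20}$ has $\dim\HFK(8_{20},1)=2$, and so it has at most one fixed point. We do not classify the knots attaining the bound.

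\subsection{Applications to open books of homology spheres}

Let $S$ be the genus-two surface with one boundary component. Fixed-point-free pseudo-Anosovs on $S$ were studied with train tracks in \cite{FRW} and by Reinoso \cite{Re}. Our argument gives a normal form for maps with one fixed point.

\begin{defn}\label{family}
Let $\delta=\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5\in B_6$. For $a,b,c\in\zz$, lift the braid $\delta^3\sigma_1^a\sigma_3^b\sigma_5^c$ to the double branched cover of the disk, which has genus two and two boundary components. Cap off one boundary component to obtain $h_{a,b,c}\in\Mod(S)$. We write $Y(a,b,c)$ for the 3-manifold with open book $(S,h_{a,b,c})$.
\end{defn}

\begin{mainthm}\label{normal}
Let $(S,h)$ be an open book of an integer homology sphere with $0<c(h)<1$. Suppose $h$ is freely isotopic to a pseudo-Anosov with exactly one interior fixed point. Then $h$ is conjugate to some $h_{a,b,c}$.
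\end{mainthm}

\begin{mainthm}\label{casson}
The manifold $Y(a,b,c)$ is an integer homology sphere if and only if $ab+bc+ca=\pm1$. In that case its Casson invariant is nonzero.
\end{mainthm}

\subsection{Applications to strongly quasipositive knots}

A fibered strongly quasipositive knot supports the tight contact structure \cite{He}, so if it is hyperbolic then $c(K)>0$ \cite{HKM}. Theorems \ref{fixed} and \ref{nithm} therefore give:

\begin{cor}
Every hyperbolic, fibered, strongly quasipositive knot $K$ of genus two has $\dim\HFK(K,1)\ge3$.
\end{cor}

\subsection{Outline of the proof of Theorem \ref{fixed}}

Suppose there is exactly one interior fixed point. As in \cite{BHS,FRW}, we close up the fiber and divide by the hyperelliptic involution. The new feature is that the involution exchanges the collapsed boundary with the interior fixed point. Thus the monodromy is not the lift of a 5-braid, and we cannot recognize $S^3$ by asking whether a braid closure is unknotted.

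In Section \ref{sphere}, we apply the Lefschetz theorem in several cyclic covers to show that the quotient map of the sphere has just two fixed points. Removing them leaves an annulus map without fixed points. In Section \ref{annulus}, we put this map in normal form, which proves Theorem \ref{normal}. Section \ref{cassonsec} proves Theorem \ref{casson} by comparing $Y(a,b,c)$ with a Seifert fibered space. Theorems \ref{detect} and \ref{fixed} are deduced in Section \ref{proofs}.

\section{Background}

\subsection{Fixed points and fractional Dehn twists}

A $k$-pronged fixed point of a pseudo-Anosov has index $1-k$ if its prongs are fixed, and index $1$ if they are rotated. This includes regular points, for which $k=2$. Distinct interior fixed points lie in distinct essential Nielsen classes \cite{JG}, so every freely isotopic map has at least as many fixed points.

Let $h\in\Mod(S)$ have a pseudo-Anosov representative with $n\ge1$ boundary prongs, and let $T$ be its trace on $H_1(S)$. The boundary prongs are fixed exactly when $c(h)\in\zz$. Collapsing the boundary and applying the Lefschetz theorem gives
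\begin{equation}\label{lef}
\sum_{x\text{ interior}}\Ind(x)=\begin{cases}1-T&c(h)\notin\zz,\\1-T+n&c(h)\in\zz.\end{cases}
\end{equation}
If $c(h)\notin\zz$, then $n\geq2$, and the collapsed map is a pseudo-Anosov of the closed surface $\widehat S$.

\begin{thm}[\cite{Ga,KR}]\label{gabai}
A hyperbolic fibered knot $K\subset S^3$ has $|c(K)|\le1/2$.
\end{thm}

\begin{thm}[\cite{FRW}]\label{frw}
Under the hypotheses of Theorem \ref{fixed}, there is at least one interior fixed point.
\end{thm}

\begin{thm}[\cite{Ni2,GS}]\label{nithm}
The monodromy of a fibered knot $K$ of genus $g$ is freely isotopic to a map with at most $\dim\HFK(K,g-1)-1$ fixed points.
\end{thm}

We also use the following form of the Poincar\'e--Birkhoff theorem. It combines \cite[Corollary 2.4]{Fr} with Brouwer's theorem that an orientation-preserving homeomorphism of the plane with a periodic point has a fixed point.

\begin{thm}[Franks]\label{franks}
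Let $f$ be a homeomorphism of the closed annulus which is isotopic to the identity and has a dense orbit. Suppose that, for some lift of $f$, two points have translation numbers $\theta\le\theta'$ with $[\theta,\theta']\cap\zz\ne\emptyset$. Then $f$ has a fixed point.
\end{thm}

\subsection{Non-hyperbolic knots of genus two}

\begin{lem}\label{nonhyp}
A non-hyperbolic genus-two fibered knot $K\subset S^3$ satisfies one of the following:
\begin{enumerate}
\item $K=T(2,\pm5)$, and $T(K)=1$;
\item $K$ is a $(2,\pm1)$-cable of a trefoil or of the figure-eight knot, and $T(K)=0$;
\item $T(K)\in\{2,4,6\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $K$ is a satellite, with companion $C$ and winding number $w$. Then $w\ge1$, the companion and pattern are fibered, and the fiber of $K$ is the union of the fiber of the pattern space with $w$ fibers of $C$ \cite{HMS}. The fiber of the pattern space is not an annulus, so $g(C)=1$ and $w\le2$. If $w=2$, that fiber is a pair of pants. The pattern space is then Seifert fibered, so $K$ is a $(2,q)$-cable, and the genus forces $q=\pm1$. If $w=1$, then $\Delta_K$ is a product of two factors, each $t^2-t+1$ or $t^2-3t+1$.
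\end{proof}

\subsection{The Casson--Walker invariant}

Let $\lambda$ be Walker's invariant of rational homology spheres, normalized to agree with Casson's invariant. Let $X$ be a knot exterior in a rational homology sphere, and let $l$ generate the kernel of $H_1(\partial X)\to H_1(X)$. For slopes $s,s'$ not parallel to $l$, Walker's surgery formula \cite[Chapter 4]{Wa} reads
\begin{equation}\label{walker}
\lambda(X(s'))-\lambda(X(s))=\tau(s,s';l)+\frac{s\cdot s'}{(s\cdot l)(s'\cdot l)}\,\frac{\Delta_X''(1)}2 .
\end{equation}
Here $\Delta_X$ is the symmetric Alexander polynomial with $\Delta_X(1)=1$, and $\tau$ depends only on the three classes and the intersection form of $\partial X$. In particular, $1/k$-surgery on a null-homologous knot changes $\lambda$ by $k\Delta_X''(1)/2$.

For Brieskorn spheres, with $s(\cdot,\cdot)$ the Dedekind sum, we have \cite{FMS,NW}
\begin{equation}\label{brieskorn}
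\lambda(\Sigma(k,m,n))=-\frac18+\frac{1-k^2m^2n^2+k^2m^2+m^2n^2+n^2k^2}{24kmn}-\frac{s(mn,k)+s(nk,m)+s(km,n)}2 .
\end{equation}

\section{Fixed points on the sphere}\label{sphere}

In this section and the next, $h$ is as in Theorem \ref{normal}. Let $\psi$ be the induced pseudo-Anosov of $\widehat S$, and let $\Delta$ be its characteristic polynomial on $H_1(\widehat S)$, so $\Delta(1)=\pm1$. The map $\psi$ has two fixed points: the collapsed boundary $p$, which has index $1$, and a point $q$.

By \cite[Lemma 3.7]{BHS}, $\psi$ commutes with a hyperelliptic involution $\iota$ and descends to a pseudo-Anosov $\beta$ of the sphere with a set $A$ of six marked points.

\subsection{The singularity type}

\begin{lem}\label{stratum}
The involution $\iota$ exchanges $p$ and $q$. The polynomial $\Delta$ is $t^4-t^2+1$ or $t^4-3t^2+1$. The singularities of $\psi$ are four 3-pronged points.
\end{lem}
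\begin{proof}
An arc joining two points of $A$ lifts to a curve whose class in $H_1(\widehat S;\ff_2)$ is nonzero and depends only on the endpoints. If $\iota$ fixed $p$ and $q$, then $\psi$ would fix such a class, and $\Delta(1)$ would be even. So $\iota$ exchanges them. Both therefore have index $1$, and the trace of $\psi$ is zero. Since $\Delta$ is reciprocal and $\Delta(1)=\pm1$, it is one of the two polynomials stated.

No point is fixed by both $\psi$ and $\iota$, so no singularity is the only one with its number of prongs. By the Euler--Poincar\'e formula, there are either two 4-pronged or four 3-pronged singularities. In the first case, the obstruction to orienting the foliations is a $\psi$-invariant class in $H^1(\widehat S;\ff_2)$, which vanishes because $\Delta(1)$ is odd (compare \cite{SS}). Then one root of $\Delta$ is strictly larger in modulus than the others \cite[Theorem 5.3]{Mc1}. This is impossible, since $\Delta(t)=\Delta(-t)$.
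\end{proof}

A fixed point of $\iota$ has an even number of prongs. Hence $\beta$ has one prong at each point of $A$, and its other singularities form a set $Z=\{z_1,z_2\}$ of 3-pronged points. It fixes no point of $A$.

\begin{defn}
A fixed point of $\beta$ is \emph{even} if $\psi$ fixes its two preimages, and \emph{odd} if $\psi$ exchanges them.
\end{defn}

There is exactly one even point, the image $o$ of $p$ and $q$. It has index $1$.

\subsection{Counting in cyclic covers}

Given distinct fixed points $u,v$ of $\beta$, with $k_u$ and $k_v$ prongs, blow them up to obtain a closed annulus $\mathbb A_{uv}$. Its universal cover is $\rr\times[0,1]$, with deck transformation $E(x,y)=(x+1,y)$. Let $F$ be a lift of $\beta$, and let $\theta_u,\theta_v$ be its translation numbers on the boundary lines. Thus $F$ advances the prongs at $u$ by $k_u\theta_u$ steps.

For a finite invariant set $X$ in the interior of $\mathbb A_{uv}$, let $\ell(X)\in\zz$ be the sum, over $x\in X$, of the horizontal displacement under $F$ of a lift of $x$. The \emph{class} of $F$ is the set of interior fixed points whose lifts are fixed by $F$.

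\begin{lem}\label{count}
With this notation:
\begin{enumerate}
\item[(a)] $k_u\theta_u+k_v\theta_v=\ell(A)-\ell(Z\setminus\{u,v\})$.
\item[(b)] The total index of the class of $F$ is the sum of $k_w$ over those $w\in\{u,v\}$ with $\theta_w=0$.
\item[(c)] Suppose $d$ divides $|X|$, and lift $\beta$ to the $d$-fold cyclic cover of the sphere with monodromy $1\in\zz/d$ around each point of $X$. The lift acts on the fibers over $u$ and $v$ by elements of $\zz/d$ that differ by $\pm\ell(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Replacing $F$ by $EF$ adds $4+|Z\cap\{u,v\}|$ to both sides. So we may assume that $F$ moves every point at least one unit to the right. The quotient of the strip by $F$ is then an annulus, and the unstable foliation descends to it. Collapse its boundary circles. We get a foliated sphere with $\ell(A)$ one-pronged points, $\ell(Z\setminus\{u,v\})$ three-pronged points, and two further points with $k_u\theta_u$ and $k_v\theta_v$ prongs. Now apply the Euler--Poincar\'e formula.

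(b) For large $N$, let $F$ act on the $N$-fold cover of the sphere branched at $u$ and $v$. Its fixed points are the $N$ preimages of each point in the class of $F$, together with the two branch points. The branch point over $w$ has index $1-Nk_w$ if $\theta_w=0$, and index $1$ otherwise. The indices sum to $2$.

(c) Take an arc $\gamma$ from $u$ to $v$ avoiding $X$. The difference in question is the monodromy of the cover along $\beta(\gamma)\gamma^{-1}$. In the strip, the signed number of lifts of points of $X$ between a lift $\tilde\gamma$ and $F(\tilde\gamma)$ is $\ell(X)$.
\end{proof}

The next lemma rests on the definiteness of the Burau representation at a primitive sixth root of unity; see \cite{Mc2} for the general theory.

\begin{lem}\label{sixth}
Let $\zeta=e^{\pi i/3}$, and lift $\beta$ to the six-fold cyclic cover $C$ of the sphere branched over $A$. If the lift acts on the fiber over a fixed point $u$ by $j(u)\in\zz/6$, then
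\[\sum_u\Ind(u)\,\zeta^{j(u)}=0.\]
\end{lem}
\begin{proof}
Applying the Lefschetz theorem to all six lifts shows that the sum is minus the trace of our lift on the $\zeta$-eigenspace $V\subset H_1(C;\mathbb C)$ of the deck group.

We have $V=H\otimes_{\zz[\zeta]}\mathbb C$, where $H=H_1(S^2\setminus A;\zz[\zeta])$ is twisted homology. It is the kernel of a map $\zz[\zeta]^5\to\zz[\zeta]$ whose entries equal the unit $\zeta-1$. So $H$ is free of rank four, and its formation commutes with change of coefficients. Under $\zz[\zeta]\to\ff_3$, $\zeta\mapsto-1$, it becomes $H_1(\widehat S;\ff_3)$, with the action of $\psi$ or $\iota\psi$. By Lemma \ref{stratum}, the characteristic polynomial on $H$ reduces to $(t^2+1)^2$ or $t^4+1$.

Realize $C$ as the curve $y^6=\prod_{i=1}^6(x-a_i)$. Its holomorphic forms are spanned by $x^i\,dx/y^j$ with $0\le i\le j-2\le3$. The value $j=1$ does not occur, so $V$ has pure Hodge type. The Hermitian intersection form on $V$ is therefore definite. Thus the eigenvalues on $V$ are algebraic integers all of whose conjugates have modulus one, and hence are roots of unity.

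Write each eigenvalue as $\xi\eta$, where $\eta$ has order a power of $3$ and $\xi$ has order prime to $3$. Reduction at a prime above $3$ sends $\eta$ to $1$ and preserves the order of $\xi$. So either every $\xi$ has order $4$ or every $\xi$ has order $8$. In both cases some Galois automorphism negates every $\xi$ and fixes all roots of unity of $3$-power order. It negates the trace. It also fixes the trace, which lies in $\qq(\zeta)$.
\end{proof}

\subsection{There are only two fixed points}

\begin{prop}\label{two}
The map $\beta$ has exactly two fixed points $o$ and $r$, both of index $1$. Either $\{o,r\}=Z$, or $o$ and $r$ are regular and $\beta$ exchanges $z_1$ and $z_2$.
\end{prop}
\begin{proof}
Fix a lift of $\beta$ to the double cover of the sphere branched over $Z$. For a regular fixed point $u$, set $\epsilon_Z(u)=1$ if this lift fixes the preimages of $u$, and $\epsilon_Z(u)=-1$ otherwise. Set $\epsilon_A(u)=1$ or $-1$ according as $u$ is even or odd. For any second fixed point, $2\theta_u$ is odd exactly when $\Ind(u)=1$. So Lemma \ref{count}(a) and (c), read modulo $2$, show that
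\begin{equation}\label{parity}
\Ind(u)\,\epsilon_A(u)\,\epsilon_Z(u)\quad\text{is the same for all regular fixed points }u.
\end{equation}

\textbf{Case 1:} $\beta$ exchanges $z_1$ and $z_2$. All fixed points are regular. The double cover branched over $Z$ is a sphere, so both lifts of $\beta$ have Lefschetz number $2$. Hence each of the two level sets of $\epsilon_Z$ has total index $1$. In the level set containing $o$, all other points are odd, so they have index $-1$ by \eqref{parity}. Therefore there are none. In the other level set all points are odd, so they have index $1$. Therefore there is exactly one.

\textbf{Case 2:} $\beta$ fixes $z_1$ and $z_2$. We first show that both have index $1$. Suppose the prongs at $z_2$ are fixed. Then $z_2\ne o$, so $z_2$ is odd. By Lemma \ref{count}(b), the lift on $\mathbb A_{z_1z_2}$ with $\theta_{z_2}=0$ has at least three points $x$ of index $1$ in its class.

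For each such $x$, choose an isotopy from the identity to $\beta$ fixing $z_1,z_2,x$. It induces this lift on $\mathbb A_{z_1z_2}$. It therefore induces a lift on $\mathbb A_{xz_2}$ with $\theta_{z_2}=0$ and $\ell(\{z_1\})=0$. For that lift, Lemma \ref{count}(a) says that $\ell(A)=2\theta_x$ is odd. By (c), $x$ is even. This gives three even points, a contradiction. The same argument applies to $z_1$.

Consequently, every class in $\mathbb A_{z_1z_2}$ has total index zero. The function $\epsilon_Z$ is constant on each class. By \eqref{parity}, exactly half of the points in each class are even. If $o\in Z$, there are no regular fixed points and we are done.

Otherwise, the fixed points are $o,z_1,z_2$ and one regular point $r$ of index $-1$, and all but $o$ are odd. For $\{i,j\}=\{1,2\}$, take the lift on $\mathbb A_{rz_i}$ whose class contains $z_j$. This class has positive total index, and $\theta_{z_i}\notin\zz$, so (b) gives $\theta_r=0$. By (a), $\ell(A)=3\theta_{z_i}$ is not divisible by $3$. By (c), it is even.

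Now apply Lemma \ref{sixth} to the lift with $j(r)=0$. By (c), each $j(z_i)$ is $\pm2$. The real part of the sum is
\[\operatorname{Re}\zeta^{j(o)}-1-\tfrac12-\tfrac12<0,\]
a contradiction.
\end{proof}

\section{A normal form on the annulus}\label{annulus}

We now work on $\mathbb A=\mathbb A_{or}$, where $\beta$ has no fixed points. We regard $\mathbb A$ as a disk with boundary $o$, blown up at its center $r$. The positive horizontal direction is the one in which $\delta$ rotates such a disk. Let $F$ be the lift with $0<\theta_o<1$, and write $g_k$ for the first coordinate of $F^k$.

\begin{lem}\label{speed}
There is an $N\geq1$ such that $0<g_N-g_0<N$ everywhere. Moreover, $\ell(A)=3$.
\end{lem}
\begin{proof}
Suppose there is no such $N$. A limit of measures on orbit segments is then an invariant measure whose mean displacement lies outside $(0,1)$. By the ergodic theorem, some point has translation number outside $(0,1)$. Since a pseudo-Anosov has a dense orbit, this contradicts Theorem \ref{franks}.

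So all translation numbers lie in $(0,1)$. If $o$ and $r$ are regular, then $\theta_o=\theta_r=1/2$ and $\ell(Z)=1$, and Lemma \ref{count}(a) gives $\ell(A)=3$. Otherwise $\ell(A)=3\theta_o+3\theta_r\in\{2,3,4\}$. It is odd by Lemma \ref{count}(c), since $o$ is even and $r$ is odd.
\end{proof}

After a small isotopy rel $A$, we may assume $F$ is smooth and still satisfies Lemma \ref{speed}. We use averaging to produce a family of arcs; for related results on arcs disjoint from their images, see \cite{BCLP}.

\subsection{Level arcs}

For $k\in\zz$, let $u_k=(g_k+\dots+g_{k+N-1})/N$, and define $u_t$ for real $t$ by linear interpolation. Each $u_t$ has positive derivative along both boundary lines. Also
\[u_t\circ E=u_t+1,\qquad u_{t+1}=u_t\circ F,\qquad \varepsilon\le\frac{u_{t'}-u_t}{t'-t}\le1-\varepsilon\quad(t<t')\]
for some $\varepsilon>0$.

Let $s$ be a regular value of $u_t$ not taken at a marked point. The level set is compact and has two boundary points, so it contains exactly one arc $\alpha(t,s)$. This arc joins the two boundary lines. Let $n(t,s)$ be the signed number of marked points between a fixed reference arc and $\alpha(t,s)$. It is nondecreasing in $s$. Put
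\[w_j(t)=\inf\{s: n(t,s)\ge j\},\qquad j\in\zz.\]
Since $F\alpha(t+1,s)=\alpha(t,s)$ and $\ell(A)=3$, we have
\begin{equation}\label{shift}
w_j(t+1)=w_{j+3}(t),\qquad w_{j+6}(t)=w_j(t)+1.
\end{equation}

Let $t<t'$. If $s'<s+\varepsilon(t'-t)$, then $u_{t'}>s'$ along $\alpha(t,s)$. So $\alpha(t',s')$ is disjoint from $\alpha(t,s)$, and comparing endpoints shows that it lies to the left. Likewise it lies to the right if $s'>s+(1-\varepsilon)(t'-t)$. It follows that
\begin{equation}\label{slope}
0<w_j(t')-w_j(t)<t'-t.
\end{equation}

Let $C_j$ be the closed set of times at which $w_j=w_{j+1}$. By \eqref{shift}, $C_{j+3}=C_j-1$ and $C_j=C_j+2$. For $t\notin C_j$, let $\alpha_j(t)$ be the isotopy class of $\alpha(t,s)$ for $w_j(t)<s<w_{j+1}(t)$. Isotopies avoid the marked points, but may slide endpoints.

Disjoint arcs with the same value of $n$ are isotopic. So $\alpha_j(t)$ is well defined, and by the disjointness noted above it is locally constant in $t$. We write $\alpha_j(I)$ for its value on an interval $I$ disjoint from $C_j$. We have
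\begin{equation}\label{arcs}
F\alpha_j(t+1)=\alpha_{j+3}(t),\qquad E\alpha_j(t)=\alpha_{j+6}(t).
\end{equation}

No $C_j$ is empty. Otherwise $\alpha_j$ and $\alpha_{j+3}$ would be constant, and would project to disjoint arcs exchanged by $\beta$. Their union would be an invariant curve on the sphere with three marked points on each side, whereas $\beta$ is pseudo-Anosov.

\begin{lem}\label{intervals}
There are open intervals $I_{-1},I_0,I_1$, with $I_j\cap C_j=\emptyset$, such that consecutive terms of the sequence
\[I_{-1},\quad I_0,\quad I_1,\quad I_{-1}+1,\quad I_0-1,\quad I_1+1,\quad I_{-1}\]
intersect.
\end{lem}
\begin{proof}
Fix $t\in C_0$. Let $x^-\le t\le x^+$ be the nearest points of $C_{-1}$, and let $y^-\le t\le y^+$ be the nearest points of $C_1$. We claim that
\begin{equation}\label{gaps}
y^+>x^-+1,\qquad x^+>y^-+1.
\end{equation}
Suppose the first inequality fails. Follow $w_0$ on $[x^-,t]$, then $w_1$ on $[t,y^+]$, then $w_2$ on $[y^+,x^-+1]$. This gives a continuous function on an interval of length one. It runs from $w_{-1}(x^-)$ to $w_2(x^-+1)=w_{-1}(x^-)+1$, contrary to \eqref{slope}. If the second inequality fails, follow $w_1$ on $[y^-,t]$, then $w_0$ on $[t,x^+]$, then $w_{-1}$ on $[x^+,y^-+1]$. This function starts and ends at $w_2(y^-)$, again contrary to \eqref{slope}.

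The intervals $I_{-1}=(x^-,x^+)$ and $I_1=(y^-,y^+)$ each have length at most $2$, and by \eqref{gaps} their lengths sum to more than $2$. So both are nonempty and contain $t$. In particular, $C_0$ is disjoint from $C_{\pm1}$.

By \eqref{gaps}, $I_1$ contains $[x^+-1,x^-+1]$, and hence contains all of $C_{-1}+1$ modulo $2$. So $I_1$ is independent of $t$ up to translation by $2\zz$. It also determines $I_{-1}$, because $x^-+1$ is the largest point of $(C_{-1}+1)\cap I_1$. Therefore
\[C_0\subset(I_{-1}\cap I_1)+2\zz.\]
Let $t^-$ and $t^+$ be the least and greatest points of the compact set $C_0\cap I_{-1}\cap I_1$, and put $I_0=(t^+,t^-+2)$. Then $I_0$ misses $C_0$, and both $I_0$ and $I_0-2$ meet $I_{-1}\cap I_1$. This gives four of the six intersections. The other two hold because $I_1$ contains $x^-+1$ and $x^+-1$.
\end{proof}

\subsection{The proof of Theorem \ref{normal}}

\begin{proof}[Proof of Theorem \ref{normal}]
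Define
\begin{align*}
\gamma_{-1}&=\alpha_{-1}(I_{-1}),&\gamma_0&=\alpha_0(I_0),&\gamma_1&=\alpha_1(I_1),\\
\gamma_2&=\alpha_2(I_{-1}+1),&\gamma_3&=\alpha_3(I_0-1),&\gamma_4&=\alpha_4(I_1+1),
\end{align*}
and $\gamma_{j+6}=E\gamma_j$. By Lemma \ref{intervals}, any two consecutive classes are represented by level arcs of a single function $u_t$, so they can be made disjoint. Take geodesic representatives for a hyperbolic metric on $\mathbb A\setminus A$. Each $\gamma_{j+1}$ then lies to the right of $\gamma_j$, so all of the arcs are disjoint. They cut $\mathbb A$ into six rectangles, each with one marked point.

Choose coordinates in which $\delta$ is the rotation taking $\gamma_j$ to $\gamma_{j+1}$. By \eqref{arcs},
\[F\gamma_0=\gamma_3,\qquad F\gamma_2=\gamma_5,\qquad F\gamma_4=\gamma_7.\]
So $\delta^{-3}F$ preserves $\gamma_0,\gamma_2,\gamma_4$. It is thus a product of powers of the half twists $\sigma_1,\sigma_3,\sigma_5$ in the three twice-marked rectangles between these arcs. Hence $F$ is equivariantly isotopic to the natural lift of $\delta^3\sigma_1^a\sigma_3^b\sigma_5^c$ for some $a,b,c$.

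This braid has pseudo-Anosov representative $\beta$ and fractional Dehn twist coefficient $\theta_o$. The double cover is trivial over the boundary, and $\psi$ is the lift fixing $p$ and $q$. So, up to conjugacy, $h_{a,b,c}$ has the same pseudo-Anosov representative as $h$, and $c(h_{a,b,c})=\theta_o$. The two mapping classes differ by a power of the boundary twist. Both coefficients lie in $(0,1)$, so this power is zero.
\end{proof}

\section{The Casson invariant of $Y(a,b,c)$}\label{cassonsec}

Let $c_1,c_3,c_5\subset S$ be the curves whose Dehn twists lift $\sigma_1,\sigma_3,\sigma_5$. They bound a pair of pants in $S$. Let $X$ be their exterior in $Y(0,0,0)$, with meridians $m_i$ and page framings $l_i$. Then $Y(a,b,c)$ is the filling of $X$ along
\begin{equation}\label{slopes}
m_1-al_1,\qquad m_3-bl_3,\qquad m_5-cl_5.
\end{equation}
We write $D=ab+bc+ca$.

\subsection{The fundamental group}

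We use the Artin action in which $\sigma_i$ sends $x_i\mapsto x_{i+1}$ and $x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1}$. Then $\delta(x_i)=x_{i+1}$, with the convention $x_{i+6}=(x_1\cdots x_6)^{-1}x_i(x_1\cdots x_6)$.

Let $e_i$ be the lift of $x_i$ that runs from $\partial S$ to the center $q$ of the capping disk. The loops
\[x=e_1^{-1}e_2,\qquad y=e_3^{-1}e_4,\qquad z=e_5^{-1}e_6\]
represent $c_1,c_3,c_5$, and capping imposes $xyz=1$. The lift of $\sigma_1$ multiplies $e_1$ and $e_2$ on the right by $x$, and similarly for $\sigma_3$ and $\sigma_5$.

Let $\partial$ be the boundary loop of $S$, and let $w$ be the orbit of $q$ in the mapping torus. Using the conjugate braid $\sigma_1^a\sigma_3^b\sigma_5^c\delta^3$, the relations of the open book are
\begin{align*}
e_4y^b&=e_1w,& e_5z^c&=e_2w,& e_6z^c&=e_3w,\\
\partial^{-1}e_1x^a&=e_4w,&\partial^{-1}e_2x^a&=e_5w,&\partial^{-1}e_3y^b&=e_6w.
\end{align*}
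Abelianizing gives
\begin{equation}\label{homology}
H_1(Y(a,b,c))=\langle x,y,z,w\mid x+y+z=0,\ w=ax=by=cz\rangle.
\end{equation}
This group has order $|D|$ if $D\neq0$, and is infinite otherwise.

The first and third relations give $e_1^{-1}e_3=wy^{-b-1}$ and $e_3^{-1}e_5=wz^{-c-1}$. Comparing the second relation with the third, the fifth with the sixth, and the fourth with the fifth, we obtain
\begin{equation}\label{relations}
xwz=wy^{-b-1}w,\qquad zwy=wx^{-a-1}w,\qquad ywx=wz^{-c-1}w.
\end{equation}

\begin{lem}\label{constant}
The Casson invariant of $Y(-1,1,c)$ does not depend on $c$.
\end{lem}
\begin{proof}
These homology spheres are surgeries on the knot $c_5\subset Y(-1,1,0)$. By \eqref{walker}, it suffices to show that this knot has trivial Alexander polynomial.

In the knot group, the relations above hold with $z^c$ replaced by a meridian, which commutes with $z$. The last relation of \eqref{relations} expresses this meridian in terms of $x,y,z,w$. So these four elements generate, and they satisfy
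\[xyz=1,\qquad zwy=w^2,\qquad xwz=wy^{-2}w.\]
Put $v=yw^{-1}$ and $v_k=w^kvw^{-k}$. The first two relations give $z=v_1^{-1}$ and $x=v_1w^{-1}v^{-1}$. The third becomes
\[v^{-1}=v_1v_{-1}^{-1}v_1^{-1}v_{-1}.\]
Thus the normal closure of $v$ is perfect and has cyclic quotient. It is therefore the commutator subgroup, and the Alexander module vanishes.
\end{proof}

\subsection{Comparison with a Seifert fibered space}

By \eqref{homology}, $H_1(Y(0,0,0))\cong\zz^2$ is generated by the three curves, subject only to their sum being zero. By duality, the relations among the meridians in $H_1(X)$ are $m_1=m_3=m_5$. The pair of pants gives $l_1+l_3+l_5=0$. So the map $H_1(\partial X)\to H_1(X)$ is the same as for the product of a pair of pants with a circle, where the $m_i$ are fibers.

Orient this product so that the intersection forms on the boundary agree, and let $M(a,b,c)$ be its filling along the slopes \eqref{slopes}.

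\begin{prop}\label{difference}
There is a sign $\epsilon$, independent of $a,b,c$, such that whenever $D\ne0$,
\[\lambda(Y(a,b,c))=\lambda(M(a,b,c))+\frac{2\epsilon}{D}.\]
\end{prop}
\begin{proof}
Let $G=D\cdot(\lambda(Y)-\lambda(M))$, defined on integer triples with $D\neq0$. Fix $b$ and $c$, and apply \eqref{walker} to both families. The terms $\tau$ cancel, leaving
\[\frac{G(a)}{D(a)}-\frac{G(a')}{D(a')}=\kappa\,\frac{a-a'}{D(a)D(a')}\]
for a constant $\kappa$. So $G$ is affine in $a$, and likewise in $b$ and in $c$. On positive triples it therefore agrees with a polynomial that is affine in each variable. A coordinate line that meets the domain of $G$ contains at most one zero of $D$. Hence the agreement extends to the whole domain, one coordinate at a time.

Next take $c=0$. The braid exchanges two disks, containing the marked points $\{6,1,2\}$ and $\{3,4,5\}$. They lift to two one-holed tori. The return map of the first torus is the product of an $a$th and a $b$th power of Dehn twists along curves meeting once. Let $L$ be the binding of the genus-one open book with this monodromy. This open book is a plumbing of two annuli, and its total space is the connected sum of lens spaces $M(a,b,0)$. The monodromy has trace $2-ab$, so
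\[\Delta_L=\frac{t-2+ab+t^{-1}}{ab},\qquad \frac{\Delta_L''(1)}2=\frac1{ab}.\]

The rest of $S$ is a pair of pants, on which the monodromy is freely isotopic to an involution with the single fixed point $q$. Its mapping torus is Seifert fibered over an annulus, with one exceptional fiber of order two. Since $\delta^3$ rotates the boundary by half a turn, the meridian of $\partial S$ meets a regular fiber once. Filling along it gives a solid torus whose meridian meets a regular fiber twice. The regular fiber is the meridian of $L$.

So $Y(a,b,0)$ is $k/2$-surgery on $L$, for an integer $k$ independent of $a$ and $b$. By \eqref{homology}, $k=\pm1$. Setting $\epsilon=k$, formula \eqref{walker} gives $G(a,b,0)=2\epsilon$.

Conjugation by $\delta^2$ permutes $a,b,c$ cyclically. Hence $G=2\epsilon$ on all three coordinate planes, and $G-2\epsilon$ is a multiple of $abc$. Finally, $M(-1,1,c)=S^3$ for all $c$, so Lemma \ref{constant} shows that this multiple is zero.
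\end{proof}

\begin{proof}[Proof of Theorem \ref{casson}]
The first statement follows from \eqref{homology}. Let $D=\pm1$. By Proposition \ref{difference}, it suffices to show that $|\lambda(M)|\ne2$ for $M=M(a,b,c)$.

If one of $|a|,|b|,|c|$ is at most $1$, then $M$ is a lens space or a connected sum of lens spaces, so $M=S^3$. Otherwise, up to order and an overall sign, $(a,b,c)=(-k,m,n)$ with
\[2\le k<m<n,\qquad (m-k)(n-k)=k^2+D,\]
and $M=\pm\Sigma(k,m,n)$. We have $mn\equiv D\pmod k$, $nk\equiv-D\pmod m$ and $km\equiv-D\pmod n$. Substitute
\[s(\pm1,j)=\pm\frac{(j-1)(j-2)}{12j},\qquad k^2m^2+m^2n^2+n^2k^2=1+2kmn(m+n-k)\]
into \eqref{brieskorn}. The result is
\[-24\,\lambda(\Sigma(k,m,n))=kmn-(2+D)(m+n-k)+3(1+D).\]

If $k=2$, the triple is $(2,3,5)$ or $(2,3,7)$, and $|\lambda(M)|=1$. If $k=3$, then $(m,n)$ is $(5,7)$, $(5,8)$, $(4,11)$ or $(4,13)$. So for all $k\ge3$ we have $km\ge12$ and $kmn\ge105$. The right-hand side then exceeds $kmn-6n\ge kmn/2>48$, and $|\lambda(M)|>2$.
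\end{proof}

\section{The proofs of Theorems \ref{detect} and \ref{fixed}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Theorem \ref{gabai}, after mirroring we may assume $0<c(K)\le1/2$. There is an interior fixed point by Theorem \ref{frw}. If there were exactly one, Theorem \ref{normal} would give $S^3=Y(a,b,c)$, contradicting Theorem \ref{casson}.

For sharpness we use a member of the family of 5-braids studied in \cite{FRW}, with a negative twist parameter. Let $\delta_n=\sigma_1\cdots\sigma_{n-1}$. The identity $\delta_n^2=\delta_{n-1}^2\sigma_{n-1}\sigma_{n-2}$ shows that $\delta_n^2\sigma_1^k$ destabilizes to a conjugate of $\delta_{n-1}^2\sigma_1^{k+1}$. Hence $\delta_5^2\sigma_1^{-4}$ has the same closure as $\sigma_1\in B_2$, the unknot. Its axis lifts to a genus-two fibered knot $K$ in the double branched cover $S^3$.

Represent this braid by a rotation through $2/5$ of a turn, composed with a twist in a disk that is disjoint from its rotated image. The only fixed point is the center. It has index $1$ and linking number $2$ with the braid. So the monodromy of $K$ is freely isotopic to a map with exactly two fixed points, both of index $1$, and $T(K)=-1$.

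By Lemma \ref{nonhyp}, $K$ is hyperbolic. Its pseudo-Anosov has at most two interior fixed points, each of index at most $1$. Formula \eqref{lef} now shows that $c(K)\ne0$ and that there are exactly two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
Let $d=\dim\HFK(K,1)$, so $d\in\{1,2\}$ by Theorem \ref{nithm}. Taking Euler characteristics gives $|T(K)|\le d$ and $T(K)\equiv d\pmod2$. Since $T(K)\neq2$, we have $T(K)\le2-d$.

Suppose $K$ is hyperbolic. Its pseudo-Anosov has at most $d-1$ interior fixed points, so $c(K)=0$ by Theorem \ref{fixed}. By \eqref{lef}, their indices sum to at least $2-T(K)\ge d$. This is impossible, as each index is at most $1$. The first statement now follows from Lemma \ref{nonhyp}.

The six cables form three mirror pairs. Applying the cabling procedure of Hanselman--Watson \cite{HW} to the immersed curves of the right-handed trefoil and the figure-eight knot gives the following table.
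\begin{center}
\begin{tabular}{llll}
Companion & Cable & Alexander gradings of the generators & $\Delta$\\ \hline
$T(2,3)$ & $(2,1)$ & $2,1,-1,0,1,-1,-2$ & $t^4-t^2+1$\\
$T(2,3)$ & $(2,-1)$ & $1,0,-2,-1,0,1,2,0,-1$ & $t^4-t^2+1$\\
$4_1$ & $(2,1)$ & $0;\ \ 2,1,0,-1;\ \ 1,0,-1,-2$ & $t^4-3t^2+1$
\end{tabular}
\end{center}
Each row has $d=2$ and $T=0$. Knot Floer homology detects genus and fiberedness \cite{OS,Gh,Ni1}. So, by the first statement, a knot with the homology of one of the six cables is itself one of them.

The three rows are distinguished by total dimension and Alexander polynomial. For each cable, $\HFK(K,1)$ has one generator of odd Maslov grading and one of even Maslov grading $m$. Mirroring replaces $m$ by $2-m$, which differs from $m$. So each cable is also distinguished from its mirror.
\end{proof}

\end{document}
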